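\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On the converse of \\ Khintchine's transference principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{classic}{Theorem}
\renewcommand{\theclassic}{\Alph{classic}}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
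\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}[1]{{#1}^\intercal}

\begin{document}
\maketitle

\begin{abstract}
We prove that, up to rational changes of coordinates, transposition is the only transference principle. A smooth local diffeomorphism of the space of real $n\times m$ matrices is either a rational fractional linear function of $\Theta$ or of $\tr\Theta$, or else it sends some badly approximable matrix to a very well approximable one. For $mn>1$ there is a similar dichotomy for uniform exponents. For numbers and vectors we also find the least order of smoothness under which the first dichotomy holds.
\end{abstract}

\section{History and main results}

Let $\cM_{n,m}$ be the space of real $n\times m$ matrices, and let $\Theta\in\cM_{n,m}$. We are interested in the solutions $x\in\Z^m$, $y\in\Z^n$ of
\begin{equation}\label{eq:system}
0<|x|\leq t,\qquad |\Theta x-y|\leq c\,t^{-\gamma}.
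\end{equation}

\begin{definition}
The \emph{individual exponent} $\beta(\Theta)$ is the supremum of those $\gamma$ for which \eqref{eq:system} with $c=1$ is soluble for an unbounded set of $t$. Requiring solubility for all large $t$ defines the \emph{uniform exponent} $\alpha(\Theta)$.
\end{definition}

\begin{definition}
Take $\gamma=m/n$. The matrix $\Theta$ is \emph{badly approximable} if for some $c>0$ the system \eqref{eq:system} is never soluble. It is \emph{singular} if for every $c>0$ the system is soluble for all large $t$. It is \emph{very well approximable} if $\beta(\Theta)>m/n$.
\end{definition}

One always has $\beta(\Theta)\geq\alpha(\Theta)\geq m/n$. Khintchine \cite{khintchine} discovered that good approximations to $\Theta$ produce good approximations to $\tr\Theta$. The two following forms of this principle are due to Dyson \cite{dyson} and to German \cite{german}, who improved on Jarn\'{\i}k and Apfelbeck.

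\begin{classic}\label{t:dyson}
We have $\beta(\tr\Theta)\geq\dfrac{n\beta(\Theta)+n-1}{(m-1)\beta(\Theta)+m}$.
\end{classic}

\begin{classic}\label{t:german}
Let $mn>1$ and $\alpha=\alpha(\Theta)$. Then $\alpha(\tr\Theta)\geq(n-1)/(m-\alpha)$ if $\alpha<1$, and $\alpha(\tr\Theta)\geq(n-\alpha^{-1})/(m-1)$ if $\alpha\geq1$.
\end{classic}

Together with \cite[Chapter V]{cassels} they give the qualitative form of the principle.

\begin{classic}\label{t:qualitative}
Transposition preserves each of the following properties: to be badly approximable, to be singular, to have the least possible individual exponent, to have the least possible uniform exponent.
\end{classic}

The pair $\Theta$, $\tr\Theta$ has since been studied in great detail by means of parametric geometry of numbers \cite{roy,dfsu}. For instance, Theorem \ref{t:german} is sharp for vectors \cite{marnat,ss}. In this paper we ask which other maps can take the place of transposition.

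\subsection{The converse theorem}

Put $d=m+n$ and $V(\Theta)=\{(x,\Theta x)\mid x\in\R^m\}\subset\R^d$.

\begin{definition}
A map $F$ is \emph{fractional linear} with matrix $h\in\mathrm{GL}_d(\R)$ if $V(F(\Theta))=hV(\Theta)$. In terms of the blocks of $h$ this reads $F(\Theta)=(C+D\Theta)(A+B\Theta)^{-1}$. We call $F$ \emph{elementary} if it is a fractional linear function of $\Theta$ or of $\tr\Theta$ with a matrix in $\mathrm{GL}_d(\Q)$.
\end{definition}

For rational $h$ the lattices $h\Z^d$ and $\Z^d$ are commensurable, so Theorem \ref{t:qualitative} holds for every elementary map. We show that it holds for no other.

Throughout the paper $U\subset\cM_{n,m}$ is a connected open set, and $F:U\to\cM_{n',m'}$ is a local diffeomorphism of class $C^r$, so that $m'n'=mn$. Here
\[
r=\begin{cases}3,&\text{if } m=n=1,\\ 2,&\text{if }\min(m,n)=1<mn,\\ 1,&\text{if }\min(m,n)\geq2.\end{cases}
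\]

\begin{theorem}\label{t:main}
The following statements are equivalent:

$(i)$ $F$ is elementary;

$(ii)$ $F(\Theta)$ is badly approximable if and only if $\Theta$ is;

$(iii)$ $\beta(F(\Theta))=m'/n'$ if and only if $\beta(\Theta)=m/n$.

\noindent If $mn>1$, they are also equivalent to each of the following:

$(iv)$ $F(\Theta)$ is singular if and only if $\Theta$ is;

$(v)$ $\alpha(F(\Theta))=m'/n'$ if and only if $\alpha(\Theta)=m/n$.
\end{theorem}

The closest earlier results known to us come from Mahler's question \cite{mahler} on functions preserving Liouville numbers. Marques \cite{marques} proved, among other things, that a real M\"obius map with this property is rational. Schleischitz \cite{schleischitz} studied Liouville matrices. Panti \cite{panti} and Lelis, Moreira and Silva \cite{lms} obtained rigidity theorems for maps that control the denominators of rational points. Those results concern rational points or extremely good approximations to them. Theorem \ref{t:main} concerns approximations at Dirichlet's exponent, where even $\theta\mapsto\theta^2$, which preserves Liouville numbers, has to be excluded.

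\subsection{Individual exponents}

In fact, a map that is not elementary admits not even a weak form of Theorem \ref{t:dyson}. Call a set \emph{thin} if it is covered by countably many $C^1$ hypersurfaces. For example, the set of $\Theta$ such that the entries of $\Theta$, or those of $F(\Theta)$, are algebraically dependent over $\Q$ is thin.

\begin{theorem}\label{t:individual}
Suppose that $\min(m',n')\leq\min(m,n)$ and that $F$ is not elementary. Then outside any given thin set there is a badly approximable $\Theta\in U$ with
\[ \beta(F(\Theta))\geq\frac{m'}{n'}+\e, \]
where $\e>0$ depends only on $mn$.
\end{theorem}

The condition on the sizes holds whenever $F$ maps $\cM_{n,m}$ to itself or to $\cM_{m,n}$. For real numbers the proof treats countably many functions at once.

\begin{corollary}\label{cor:numbers}
There is an absolute constant $\e>0$ with the following property. Let $f_1,f_2,\ldots$ be non-constant analytic functions on an interval, none of them a M\"obius map with rational coefficients. Then there is a number $\theta$ with bounded partial quotients such that every $f_j(\theta)$ is transcendental and has irrationality exponent at least $2+\e$.
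\end{corollary}

Thus there is a badly approximable $\theta$ for which $\theta+\sqrt2$, $\pi\theta$, $e^\theta$, $\theta^2,\theta^3,\ldots$ are all very well approximable.

\subsection{Uniform exponents}

Theorem \ref{t:german} has no analogue for other maps either.

\begin{theorem}\label{t:uniform}
Let $mn>1$ and let $F$ be as in Theorem \ref{t:individual}. Then outside any given thin set there is a $\Theta\in U$ with
\[ \alpha(\Theta)=m/n,\qquad \alpha(F(\Theta))>m'/n'. \]
If $m'\geq n'$, one can have $\alpha(F(\Theta))=\infty$. There is also a non-singular $\Theta\in U$ such that $F(\Theta)$ is singular.
\end{theorem}

Theorem \ref{t:main} follows from Theorems \ref{t:qualitative}, \ref{t:individual} and \ref{t:uniform}. If $\min(m',n')>\min(m,n)$, we apply the last two to a local inverse of $F$.

\subsection{Smoothness}

For numbers and vectors the integer $r$ cannot be lowered.

\begin{theorem}\label{t:smoothness}
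If $\min(m,n)=1$, there is a non-elementary diffeomorphism of class $C^{r-1}$ between domains of $\cM_{n,m}$ which satisfies $(ii)$ and $(iii)$ of Theorem \ref{t:main}.
\end{theorem}

Section \ref{sec:lattices} translates the problem into the language of lattices. In Section \ref{sec:types} we divide non-elementary maps into three types. The first type is treated in Section \ref{sec:semistable}. The other two rest on a statement about pairs of lattices, prepared in Section \ref{sec:direction} and proved in Section \ref{sec:lemma}. Theorems \ref{t:individual} and \ref{t:uniform} are proved in Sections \ref{sec:individual} and \ref{sec:uniform}. For $m=n=1$, and only then, we need a theorem of B\'enard and He \cite{bh}; this is explained in Section \ref{sec:2D}. Section \ref{sec:smoothness} contains the proof of Theorem \ref{t:smoothness}.

\section{From matrices to lattices}\label{sec:lattices}

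Transposition corresponds to passing from $V(\Theta)$ to its orthogonal complement, so composing $F$ with it on either side does not affect being elementary. By Theorems \ref{t:dyson} and \ref{t:qualitative} we may therefore assume in Theorems \ref{t:individual} and \ref{t:uniform} that
\[ m\geq n,\qquad m'\geq n',\qquad n'\leq n. \]
We write $\cM=\cM_{n,m}$ and use Euclidean norms for vectors and multivectors, and operator norms for matrices.

For $(x,y)\in\R^m\times\R^n$ put
\[ u_\Theta(x,y)=(x,y-\Theta x),\qquad g_t(x,y)=(e^{-nt/d}x,e^{mt/d}y),\qquad \La_t(\Theta)=g_tu_\Theta\Z^d. \]
Since $g_tu_Y=u_{e^tY}g_t$, we have
\begin{equation}\label{eq:step}
\La_{t+s}(\Theta+e^{-t}Y)=g_su_Y\La_t(\Theta).
\end{equation}
Let $\lambda(\La)$ be the length of a shortest nonzero vector of $\La$. A set of unimodular lattices is \emph{bounded} if $\lambda$ is bounded away from zero on it. By \eqref{eq:step}, moving $\Theta$ by $O(e^{-t})$ changes $\lambda(\La_t(\Theta))$ by a bounded factor.

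We use Dani's correspondence \cite{dani}, which follows from the definitions. The matrix $\Theta$ is badly approximable if and only if $\inf_{t\geq0}\lambda(\La_t(\Theta))>0$, and singular if and only if $\lambda(\La_t(\Theta))\to0$. If $\alpha(\Theta)>m/n$, this decay is exponential. If $\lambda(\La_t(\Theta))\leq e^{-\e t}$ for some arbitrarily large $t$, then $\beta(\Theta)\geq(m+d\e)/n$.

We identify a primitive sublattice $\Gamma$ with the exterior product $\omega$ of a basis, taken up to sign, so that $|\omega|=\det\Gamma$. Any two sublattices satisfy
\begin{equation}\label{eq:submodular}
\det(\Gamma_1\cap\Gamma_2)\det(\Gamma_1+\Gamma_2)\leq\det\Gamma_1\det\Gamma_2 .
\end{equation}
Put $\cX_0=\{h\Z^d\mid h\in\mathrm{SL}_d(\R),\ |h-I|\leq1/100\}$. The next proposition follows from the equidistribution of expanding horospheres \cite[Theorem 2.2]{kw}. The one after it is a special case of \cite[Theorem 5.2]{km}.

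\begin{proposition}\label{p:return}
Let $\cX$ be a bounded set of lattices and let $\eta>0$. For all large $\tau$ and all $\La\in\cX$, every ball of radius $\eta$ inside $\{|Y|\leq1\}$ contains a point $Y$ with $g_\tau u_Y\La\in\cX_0$.
\end{proposition}

\begin{proposition}\label{p:km}
For each $c>0$ there is $\rho>0$ with the following property. Let $\cB$ be a ball in an affine subspace of $\cM$. If $\sup_{\Theta\in\cB}|g_tu_\Theta\omega|\geq c$ for all primitive sublattices $\omega$ of $\Z^d$, then $\lambda(\La_t(\Theta))\geq\rho$ on at least half of $\cB$.
\end{proposition}

Finally, we cover the given thin set by compact subsets $\cH_1,\cH_2,\ldots$ of $C^1$ hypersurfaces. They are flat at small scales: given $j$ and $\eta>0$, for all large $t$ and all $\Theta$ the part of $e^t(\cH_j-\Theta)$ in the unit ball lies within $\eta$ of an affine hyperplane.

\section{Three types of maps}\label{sec:types}

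\begin{definition}
A linear subspace $T\subset\cM$ is \emph{semistable} if $m\dim W_2\geq n\dim W_1$ for all subspaces $W_1\subset\R^m$, $W_2\subset\R^n$ such that $YW_1\subset W_2$ for every $Y\in T$.
\end{definition}

This is the usual semistability of Kronecker modules. It is an open condition, and it is an infinitesimal counterpart of the condition on pencils in \cite{abrs}. For $\Theta\in U$ and nonzero $x\in\R^{m'}$ put
\[ T(\Theta,x)=\{Y\in\cM\mid DF_\Theta(Y)x=0\}. \]

\begin{lemma}\label{l:types}
Suppose that $F$ is not elementary. After shrinking $U$, and possibly transposing the argument when $m=n$, one of the following holds.

\textup{(A)} $n\geq2$, and $T(\Theta,x)$ is semistable for all $\Theta\in U$ and all $x$ in a nonempty open cone $\cK$.

\textup{(B)} $F$ is fractional linear, and its matrix is not proportional to a rational one.

\textup{(C)} $n=n'=1$, and at no point does $F$ have the $r$-jet of a fractional linear map. If $m\geq2$, then moreover $D^2F_\Theta(Y,Y)$ is not a multiple of $DF_\Theta(Y)$, for some $Y$ and all $\Theta\in U$.
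\end{lemma}

We shall use the local fundamental theorem of projective geometry: an injective map of a convex domain in $\R^k$, $k\geq2$, into $\R^k$ which takes segments to segments is projective \cite[Theorem 2.17]{afm}. From it we derive a local $C^1$ form of Chow's theorem \cite{chow}.

\begin{lemma}\label{l:chow}
Let $m,n\geq2$ and suppose that $DF_\Theta(Y)=A_\Theta YB_\Theta$ with invertible $A_\Theta$, $B_\Theta$ for all $\Theta\in U$. Then $F$ is fractional linear.
\end{lemma}

\begin{proof}
By analytic continuation it is enough to work near a point $\Theta_0$, so let $U$ be a ball about $\Theta_0$ on which $F$ is injective. For a point $p=[x:y]$ of $\mathbb P^{d-1}$ put $S_p=\{\Theta\mid\Theta x=y\}=\{\Theta\mid p\subset V(\Theta)\}$.

The tangent spaces of the connected manifold $F(S_p\cap U)$ have the form $\{Y\mid Y\xi=0\}$, where $\xi$ is proportional to $B_\Theta^{-1}x$. Locally we may assume that $\xi=(\xi_1,\ldots,\xi_{m-1},-1)$. The manifold is then a graph expressing the last column through the others, and $\partial\theta_{im}/\partial\theta_{kj}=\delta_{ik}\xi_j$. Hence $\theta_{im}$, and with it $\xi$, depends only on the $i$-th row. This is true for each $i$, and $n\geq2$, so $\xi$ is constant. Thus
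\[ p\subset V(\Theta)\ \Longrightarrow\ \varphi(p)\subset V(F(\Theta)),\qquad\text{where }\varphi(p)=[\xi:F(\Theta)\xi]. \]
The transposed argument gives a map $\psi$ on hyperplanes such that $V(\Theta)\subset H$ implies $V(F(\Theta))\subset\psi(H)$. Both maps are continuous. They are locally injective, as the same construction for $F^{-1}$ provides local inverses.

Fix $p_0\subset V(\Theta_0)$ and let $p_1,p_2,p_3$ be points of a line $\ell$, all close to $p_0$. Take $\Theta\in S_{p_1}$ close to $\Theta_0$. Since $n\geq2$, some hyperplane $H_1$ contains both $V(\Theta)$ and $\ell$. Let $H\supset\ell$ be any hyperplane close to $H_1$. The flag $(p_i,H)$ is obtained by a small rotation from a flag $(p_0,H_0)$ with $V(\Theta_0)\subset H_0$. So $p_i\subset V(\Theta_i)\subset H$ for some $\Theta_i\in U$, whence $\varphi(p_i)\subset\psi(H)$. These $H$ form a manifold of dimension $d-3$, while the hyperplanes through three non-collinear points form one of dimension $d-4$. By invariance of domain, the points $\varphi(p_i)$ are collinear.

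It follows that near $p_0$ the map $\varphi$ is given by a matrix $h$. Then $hV(\Theta)=V(F(\Theta))$ near $\Theta_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:types}]
Let $n=1$. If $m=1$, either the Schwarzian derivative of $F$ vanishes identically, which gives (B), or it does not, which gives (C). If $m\geq2$ and $D^2F_\Theta(Y,Y)$ is always a multiple of $DF_\Theta(Y)$, then $F$ takes segments to segments and we get (B). Otherwise we get (C).

Let $n\geq2$. If some $T(\Theta,x)$ is semistable, we get (A). Suppose that none is. Let $W_1$, $W_2$ violate semistability for $T=T(\Theta,x)$, and put $a=\dim W_1$, $b=n-\dim W_2$. From $m(n-b)<na$ we get $a,b\geq1$ and $a+b>n$. The orthogonal complement $T^\perp$ with respect to the trace form contains $W_2^\perp\otimes W_1$. Therefore
\[ n\geq n'=\dim T^\perp\geq ab\geq a+b-1\geq n. \]
So $n'=n$, $m'=m$, one of $a$, $b$ equals $1$, and $T^\perp$ consists of matrices of rank at most one. But $T^\perp$ is the image of $\{y\tr x\mid y\in\R^n\}$ under the adjoint of $DF_\Theta$. Hence this adjoint is a linear bijection taking matrices of rank one to matrices of rank one. Such a bijection has the form $Y\mapsto AYB$ or, if $m=n$, the form $Y\mapsto A\tr YB$ (see \cite{westwick}). The same is then true of $DF_\Theta$, and by continuity only one of the two forms occurs on $U$. Lemma \ref{l:chow} now gives (B).
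\end{proof}

\section{Semistable subspaces}\label{sec:semistable}

Here we construct badly approximable matrices on $C^1$ manifolds with a semistable tangent space. The argument is a game in the spirit of Schmidt \cite{schmidt}. For lines of square matrices compare Khalil \cite{khalil}.

The flow $g_t$ multiplies $\wedge^{k-j}\R^m\otimes\wedge^j\R^n$ by $e^{\chi t}$, where $\chi=(mj-n(k-j))/d$. We call $\chi$ the \emph{weight}, and write $\omega=\omega^-+\omega^0+\omega^+$ according to its sign. The operator $u_Y-I$ strictly raises weights. If $\omega$ represents a $k$-dimensional subspace $W$ and the map
\[ \pi_Y:W\to\R^n,\qquad (x,y)\mapsto y-Yx, \]
has rank $j$, then $u_Y\omega$ has a nonzero component of weight $(mj-n(k-j))/d$.

\begin{lemma}\label{l:game}
Let $T$ be semistable. There is $\eta\in(0,1/4)$ such that, for each large $\tau$, every unimodular lattice lies in a bounded set $\cG$ with the following property. For each $\La\in\cG$ there is $Y_0\in T$, $|Y_0|\leq1/4$, such that $g_\tau u_Y\La\in\cG$ for all $Y\in\cM$ with $|Y-Y_0|\leq\eta$.
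\end{lemma}

\begin{proof}
Let $\omega$ represent $W$, and choose $Y_1\in T$ for which the rank $j$ of $\pi_{Y_1}$ is maximal. Let $W_2$ be the image of $\pi_{Y_1}$, and let $W_1$ be the projection of its kernel to $\R^m$, so that $\dim W_1=k-j$. Then $YW_1\subset W_2$ for all $Y\in T$, for otherwise $\pi_{Y_1+sY}$ would have larger rank for small $s\neq0$. By semistability $mj\geq n(k-j)$. So the polynomial map $Y\mapsto(u_Y\omega)^0+(u_Y\omega)^+$ does not vanish identically on $T$.

By compactness there are $c,\eta\in(0,1/4)$ such that, for any $d-1$ decomposable multivectors, there is $Y_0\in T$, $|Y_0|\leq1/4$, for which each of them satisfies
\begin{equation}\label{eq:good}
\max\big(|(u_Y\omega)^0|,|(u_Y\omega)^+|\big)\geq c|\omega|\qquad\text{whenever }|Y-Y_0|\leq\eta.
\end{equation}
The number $C=2^d$ bounds the norm of $u_Y$, $|Y|\leq1$, on all exterior powers. Put
\[ N(\omega)=\max\Big(|\omega^0|-2C|\omega^-|,\ \frac c2|\omega|\Big),\qquad\text{so that }\ \frac c2|\omega|\leq N(\omega)\leq|\omega|. \]
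Let $e^{\tau/d}\geq4C^2/c$ and $\omega_1=g_\tau u_Y\omega$. Nonzero weights are at least $1/d$ in absolute value, so
\[ |\omega_1^0|\geq|\omega^0|-C|\omega^-|,\qquad 2C|\omega_1^-|\leq\frac c2|\omega^-|. \]
Thus the first term in the definition of $N$ does not decrease. If \eqref{eq:good} holds, then either this term is at least $\frac c2|\omega|$ for $\omega_1$, or $|\omega_1|\geq|\omega|$. Hence \eqref{eq:good} implies $N(\omega_1)\geq N(\omega)$. Without \eqref{eq:good} we still have $N(\omega_1)\geq N(\omega)/\Omega$ for some $\Omega=\Omega(\tau,c)$.

Let $\cG$ consist of the lattices in which every primitive sublattice $\omega$ of rank $k$, $0<k<d$, has $N(\omega)\geq\delta^{k(d-k)}$. This set is bounded, and it contains any given lattice if $\delta$ is small. Suppose that $\La\in\cG$ has two primitive sublattices of rank $k$ with $N(\omega)<\Omega\delta^{k(d-k)}$. Their intersection and sum have ranks $k\mp j$ with $j\geq1$, and \eqref{eq:submodular} gives $\delta^{-2j^2}\leq(2\Omega/c)^2$. For small $\delta$ this is impossible. So there is at most one such sublattice of each rank, and it remains to choose $Y_0$ so that these satisfy \eqref{eq:good}.
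\end{proof}

\begin{lemma}\label{l:A}
In case \textup{(A)} there is a badly approximable $\Theta\in U\setminus\bigcup\cH_j$ with $\beta(F(\Theta))=\infty$. Moreover, for each $x\in\cK$ the badly approximable matrices are dense in every level set of $f(\Theta)=F(\Theta)x$.
\end{lemma}

\begin{proof}
Fix $\Theta_0\in U$ and $x\in\cK$. Apply Lemma \ref{l:game} to $T=T(\Theta_0,x)=\ker Df_{\Theta_0}$, taking $e^{-\tau}<\eta/2$. As $\Theta\to\Theta_0$ and $t\to\infty$, the maps $Y\mapsto e^t(f(\Theta+e^{-t}Y)-f(\Theta))$ converge in $C^1$ on the unit ball to the surjection $Df_{\Theta_0}$. So there is $\eta'>0$ such that, for $\Theta$ near $\Theta_0$ and large $t$, the equation
\[ f(\Theta+e^{-t}Y)=y \]
has a solution with $|Y-Y_0|\leq\eta$ whenever $Y_0\in T$, $|Y_0|\leq1/4$ and $|y-f(\Theta)|\leq\eta'e^{-t}$.

Take $t_0$ large and $\cG\ni\La_{t_0}(\Theta_0)$. Put $t_i=t_0+i\tau$ and $\Theta_{i+1}=\Theta_i+e^{-t_i}Y$, where $Y$ is any point of the ball that Lemma \ref{l:game} provides for $\La_{t_i}(\Theta_i)$. All these lattices lie in $\cG$, and the limit $\Theta$ satisfies $|\Theta-\Theta_i|\leq e^{-t_i}$. So $\Theta$ is badly approximable. Keeping $f(\Theta_i)$ constant, we obtain the second statement.

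For the first one take $x$ integral and perform the following stage for $j=1,2,\ldots$. Move to a level set $f=y$ with rational $y$, and let $q>j$ be a common denominator of $y$. Stay on it until $|f(\Theta)-y|\leq q^{-j}$ is guaranteed for the limit and $\cH_j$ is flat to within $\eta/2$. Then choose $Y$ at distance at least $\eta/2$ from the rescaled $\cH_j$. This ensures $\Theta\notin\cH_j$. The vectors $(qx,qy)$ show that $\beta(F(\Theta))=\infty$.
\end{proof}

\section{Subspaces through a given direction}\label{sec:direction}

In cases (B) and (C) we have to move along subspaces $\{Y\mid Yx=y\}$, which are not semistable. This is possible as long as the direction of $(x,y)$ is not too well approximable.

\begin{lemma}\label{l:direction}
Let $1/(d-1)<\mu<m/n$ and $c>0$. There is $\rho>0$ with the following property. Let $\La$ be a unimodular lattice, let $P\geq1$, and let $w=(x,y)$ be a unit vector with $|y|\leq|x|/8$. Suppose that
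\[ |v\wedge w|\geq c|v|^{-\mu}\qquad\text{for all }v\in\La,\ 0<|v|\leq P. \]
Then there is $Y$ with $|Y|\leq1/4$ and $Yx=y$ such that $\lambda(g_su_Y\La)\geq\rho$ for $0\leq s\leq L=(1+\mu)\log P$.
\end{lemma}

The proof uses the height functions of Eskin, Margulis and Mozes \cite{emm}, summed along a second diagonal flow. Such an auxiliary flow appears in the work of Yang \cite{yang} and of Beresnevich, Nesharim and Yang \cite{bny}.

\begin{proof}
Apply $u_{Y'}$ with $Y'=y\tr x/|x|^2$, and then a rotation of $\R^m$, to make $w$ proportional to $e_1$. Put $\sigma=\mu/(1+\mu)\in(1/d,m/d)$ and $b_l=\diag(e^{-l},1,\ldots,1)$. If $\tilde v$ is the image of $v$, then $|b_l\tilde v|\asymp\max(e^{-l}|v|,|v\wedge w|)$ for $l\geq0$. Comparing $|v|$ with $e^{(1-\sigma)l}$, we see that the new lattice, which we again call $\La$, satisfies
\begin{equation}\label{eq:initial}
\lambda(b_l\La)\gg e^{-\sigma l}\qquad(0\leq l\leq L).
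\end{equation}
We now need $Y$ with $Ye_1=0$ and $|Y|\leq1/8$. For $Ye_1=0$ the operator $u_Y$ commutes with $b_l$. Let $\E$ denote the average over $\{Ye_1=0,\ |Y|\leq1/16\}$.

Fix $\kappa>0$ with $\sigma+\kappa d<m/d$. For $\omega\in\wedge^k\R^d$ put
\[ \|\omega\|_l=e^{\sigma_kl}|b_l\omega|,\qquad\sigma_k=\min(k\sigma,1)+\kappa k(d-k). \]
Then $\sigma_0=0$, $\sigma_d=1$, $\sigma_k<km/d$ for $k\geq1$, and $\sigma_{k-j}+\sigma_{k+j}\leq2\sigma_k-2\kappa$ for $j\geq1$.

\emph{One multivector.} Put $\nu=1/(2d)$ and $\chi_j=\min(jm,(d-j)n)/d$. Let $\zeta\in\wedge^j(e_1^\perp)$ be nonzero and decomposable. For generic $Y$ with $Ye_1=0$ the corresponding map $\pi_Y$ has rank $\min(j,n)$. So the component of $u_Y\zeta$ of weight $\chi_j$ is a nonzero polynomial map of degree at most $d$, whose supremum is $\gg|\zeta|$ by compactness. The Remez inequality gives $\E|g_\tau u_Y\zeta|^{-\nu}\ll(e^{\chi_j\tau}|\zeta|)^{-\nu}$.

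A decomposable $\omega$ of degree $k$, $0<k<d$, has the form $e_1\wedge\zeta_1+\zeta_2$ with decomposable $\zeta_1,\zeta_2$ in the exterior algebra of $e_1^\perp$. We have
\[ |b_lg_\tau u_Y\omega|\geq\max\big(e^{-l-n\tau/d}|g_\tau u_Y\zeta_1|,\ |g_\tau u_Y\zeta_2|\big). \]
The number $\tau_k=(\chi_k-\chi_{k-1}+n/d)\tau$ equals $\tau$ for $k\leq n$ and $0$ for $k>n$. We obtain $\E|b_lg_\tau u_Y\omega|^{-\nu}\ll(e^{\chi_k\tau}|b_{l+\tau_k}\omega|)^{-\nu}$. Since $\chi_k\tau-\sigma_k\tau_k$ is a positive multiple of $\tau$, we can fix $\tau\geq1$ so that for all $l$ and $\omega$
\begin{equation}\label{eq:contraction}
\E\|g_\tau u_Y\omega\|_l^{-\nu}\leq\tfrac14\|\omega\|_{l+\tau_k}^{-\nu}.
\end{equation}

\emph{All sublattices.} For a unimodular lattice $\Delta$ let $f_{k,l}(\Delta)$ be the maximum of $\|\omega\|_l^{-\nu}$ over its primitive sublattices of rank $k$. Note that $f_{0,l}=f_{d,l}=1$. The operator $g_\tau u_Y$ distorts $\|\cdot\|_l$ by at most a factor $\Omega$ independent of $l$.

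Let $\omega$ attain the maximum. If no other primitive sublattice of rank $k$ has norm at most $\Omega^2\|\omega\|_l$, then the image of $\omega$ attains the maximum for $g_\tau u_Y\Delta$, and we use \eqref{eq:contraction}. Otherwise we apply \eqref{eq:submodular} to the two sublattices in $b_l\Delta$. In both cases
\[ \E f_{k,l}(g_\tau u_Y\Delta)\leq\tfrac14f_{k,l+\tau_k}(\Delta)+\Omega^{2\nu}e^{-\nu\kappa l}\max_{j\geq1}\sqrt{f_{k-j,l}(\Delta)f_{k+j,l}(\Delta)}. \]
Put $\delta=1/(4d\Omega^{2\nu})$ and
\[ f_l=\sum_{k=1}^{d-1}\delta^{k(d-k)}f_{k,l},\qquad\Phi_J=\sum_{i=0}^Jf_{i\tau},\qquad b=\sum_{i\geq0}e^{-\nu\kappa i\tau}. \]
Since $\delta^{k(d-k)}\sqrt{f_{k-j,l}f_{k+j,l}}\leq\delta(1+f_l)$, summation gives
\[ \E\,\Phi_{J-1}(g_\tau u_Y\Delta)\leq\tfrac12\Phi_J(\Delta)+b. \]

\emph{Choice of $Y$.} By \eqref{eq:initial} and Minkowski's theorem, the sublattices of $\La$ of rank $k$ satisfy $|b_l\omega|\gg\max(e^{-k\sigma l},e^{-l})$ for $l\leq L$. So $\|\omega\|_l\gg e^{\kappa l}$, and $\Phi_J(\La)\ll1$ for $J=\lfloor L/\tau\rfloor$. Starting from $\Delta_0=\La$, we can choose $\Delta_{i+1}=g_\tau u_{Y_i}\Delta_i$ so that $\Phi_{J-i}(\Delta_i)\leq\max(\Phi_J(\La),2b)$ for all $i\leq J$. In particular $\lambda(\Delta_i)\gg1$. The matrix $Y=\sum_{i<J}e^{-i\tau}Y_i$ is as required, because $g_{i\tau}u_Y\La=u_Z\Delta_i$ with $|Z|\leq1$.
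\end{proof}

\section{The main lemma}\label{sec:lemma}

The next lemma says that one lattice can be made to degenerate at an exponential rate while another stays bounded, unless the two are almost commensurable. It is essential that $C_0$ does not depend on $K$.

\begin{lemma}\label{l:main}
There is $C_0=C_0(m,n)$ such that for every $K\geq1$ there are $\rho>0$, $C\geq K$ and $R_0$ with the following property. If $R\geq R_0$, $\La\in\cX_0$, and $\La'$ is any unimodular lattice, then at least one of two statements holds:

$(i)$ there are $Y$ with $|Y|\leq1/4$ and $L\in[0,C\log R]$ such that
\[ \lambda(g_su_Y\La)\geq\rho\quad(0\leq s\leq L),\qquad\lambda(g_Lu_Y\La')\leq1/R; \]

$(ii)$ there are a real number $a\in(0,R^{C_0}]$ and a matrix $E$ with $|E-I|\leq R^{-K}$ such that $aE\La\subset\La'$.
\end{lemma}

\begin{proof}[Proof for $d\geq3$]
Put $p=1/(d-2)$. Since $m\geq n$ and $d\geq3$, we have $p<m/n$. Fix $p<\mu_0<\mu_1<m/n$, and put $\kappa=(\mu_1-\mu_0)/(1+\mu_0)$. Let $Q=R^M$, where $M$ will be chosen at the end in terms of $K$. The exponents written as $O(1)$ do not depend on $M$.

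Suppose that $(i)$ fails. Taking $Y=0$, $L=0$, we get $\lambda(\La')>1/R$. By Mahler's duality theorem the dual lattice $\La'^*$ has a basis $\xi_1,\ldots,\xi_d$ of vectors of length $O(R)$. Put $\xi_0=\xi_1+\ldots+\xi_d$. Our main task is to show that for each $\xi\in\{\xi_0,\ldots,\xi_d\}$
\begin{equation}\label{eq:claim}
\text{some }\zeta\in\La^*\text{ with }0<|\zeta|\leq R^{O(1)}\text{ makes an angle }O(Q^{-\kappa})\text{ with }\xi.
\end{equation}
Let $\Pi=\xi^\perp$ and $\Gamma=\La'\cap\Pi$, so that $\det\Gamma\ll R$. Let $\Sigma$ be the unit sphere of $\Pi$.

\emph{Step 1: a good direction.} We claim that for some $c=c(m,n)>0$ there is $w_0=(x,y)\in\Sigma$ with $|y|\leq|x|/10$ such that
\begin{gather}
|v\wedge w_0|\geq2c|v|^{-\mu_0}\quad\text{for all nonzero }v\in\La,\label{eq:w0}\\
\Gamma\cap R^{-2}\cC=\{0\},\quad\text{where }\ \cC=\{w\in\Pi\mid|w|\leq Q,\ |w\wedge w_0|\leq Q^{-p}\}.\label{eq:cylinder}
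\end{gather}
As $m\geq2$, the sphere $\Sigma$ meets $\R^m\times\{0\}$, so the condition on $y$ holds on a set of measure $\gg1$.

For \eqref{eq:w0} we use the classical simplex argument. Consider the vectors with $H\leq|v|<2H$, where $H\geq1/2$ is a power of $2$. Cover $\Sigma$ with bounded overlap by caps of radius $c_1H^{-1-p}$, and let $c\leq c_1$. The vectors that violate \eqref{eq:w0} somewhere in a given cap make an angle $O(c_1H^{-1-p})$ with the line through its centre. The exterior product of any $d-1$ of them has norm $O(c_1^{d-2})$, so it vanishes once $c_1$ is fixed small enough. Hence their projections to $\Pi$ lie in a hyperplane of $\Pi$. The bad points of the cap are within $O(cH^{-1-\mu_0})$ of this hyperplane, and so they form a proportion $O(cH^{p-\mu_0})$ of the cap. Summing over $H$, we see that \eqref{eq:w0} fails on a set of measure $O(c)$.

The lattice $\Gamma$ has $O((RH)^{d-1})$ nonzero points of length at most $H$. So \eqref{eq:cylinder} fails on a set of measure
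\[ \ll\sum_{w\in\Gamma,\ 0<|w|\leq Q/R^2}\big(R^{-2}Q^{-p}/|w|\big)^{d-2}\ll R^{1-d}. \]
This proves the claim.

\emph{Step 2: vectors of $\La'$ near $w_0$.} The volume of $\cC$ is $\asymp1$. By \eqref{eq:cylinder} and Minkowski's second theorem, $\Gamma+(A/R)\cC=\Pi$ for a fixed power $A=R^{O(1)}$. Put $N=AQ$ and $\varrho=Q^{-1-p}$. Let $S$ be the operator on $\R^d$ that divides $w_0$ by $N$ and $w_0^\perp$ by $N\varrho$. It preserves $\Pi$ and maps $(A/R)\cC$ into a ball of radius $2/R$. Let $z_1=0$, and let $z_2,\ldots,z_{d-1}$ be an orthonormal basis of $\Pi\cap w_0^\perp$. Then there are $w_1,\ldots,w_{d-1}\in\Gamma$ with
\[ Sw_i=w_0+z_i+O(1/R). \]
In particular $N/2\leq|w_i|\leq2N$, and $\hat w_i=w_i/|w_i|=w_0+O(\varrho)$.

\emph{Step 3: vectors of $\La$ near them.} Put $P=NR^3$. Choose $\mu\in[\mu_1,m/n)$ so close to $m/n$ that $L=(1+\mu)\log P$ satisfies $e^{nL/d}\geq NR^2$. This choice depends on $M$ but not on $R$. Let $\rho\leq1/2$ be given by Lemma \ref{l:direction} for this $\mu$ and the constant $2^{-d}c$, and let $C=\max(K,L/\log R)$.

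If $\hat w_i$ satisfied the hypothesis of that lemma, the resulting $Y$ would give $|g_Lu_Yw_i|\leq2/R^2$, and $(i)$ would hold. So there are $v_i\in\La$ with $0<|v_i|\leq NR^3$ and
\[ |v_i\wedge\hat w_i|<2^{-d}c|v_i|^{-\mu}\leq c\min\big(|v_i|^{-\mu_0},|v_i|^{-\mu_1}\big). \]
Comparison with \eqref{eq:w0} gives $|v_i|^{-1-\mu_0}\ll\varrho$. Therefore the lines of $v_i$ and $w_i$ make an angle $\ll|v_i|^{-1-\mu_1}\ll\varrho^{1+\kappa}$, that is,
\[ Sv_i=a_i\big(Sw_i+O(\varrho^\kappa)\big),\qquad0<|a_i|\ll R^3. \]
The multivector $\omega=Sw_1\wedge\ldots\wedge Sw_{d-1}$ represents $\Pi$ and has norm $\asymp1$. On $\wedge^{d-1}\R^d$ the operator $S^{-1}$ has norm $N(N\varrho)^{d-2}=A^{d-1}$, and it multiplies $\omega$ by this number. Hence
\[ v_1\wedge\ldots\wedge v_{d-1}=a_1\cdots a_{d-1}A^{d-1}\big(\omega+O(\varrho^\kappa)\big). \]
So the vector product $\zeta$ of $v_1,\ldots,v_{d-1}$ satisfies \eqref{eq:claim}.

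\emph{Step 4: the matrix $E$.} By \eqref{eq:claim} there are $\zeta_i=b_i\xi_i'\in\La^*$, $0\leq i\leq d$, with $|\xi_i'-\xi_i|\leq R^{O(1)}Q^{-\kappa}$ and $0<|b_i|\leq R^{O(1)}$. Write $\xi_0'=\sum_{i\geq1}t_i\xi_i'$, and define $E$ by $\tr E\xi_i=t_i\xi_i'$ for $i\geq1$. The matrix with columns $\xi_1,\ldots,\xi_d$ and its inverse have norms $R^{O(1)}$. So $|t_i-1|$ and $|E-I|$ are at most $R^{O(1)-\kappa M}$, which is less than $R^{-K}$ for a suitable $M$.

Let $D=\det(\zeta_1,\ldots,\zeta_d)\neq0$. Since $\zeta_0=\sum(b_0t_i/b_i)\zeta_i$, Cramer's rule shows that the numbers $Db_0t_i/b_i$ are integers. For $a=|Db_0|\leq R^{O(1)}$ we get $a\tr E\La'^*\subset\La^*$, which is equivalent to $aE\La\subset\La'$.
\end{proof}

\section{Proof of Theorem \ref{t:individual}}\label{sec:individual}

Case (A) is covered by Lemma \ref{l:A}. Assume (B) or (C).

\emph{Linearization.} After shrinking $U$, the map $F$ has bounded first and second derivatives, and $DF_\Theta(Y)=A_\Theta YB_\Theta$. We normalize $J_\Theta=\diag(B_\Theta^{-1},A_\Theta)$ so that $|\det J_\Theta|=1$ and $J_\Theta^{\pm1}$ are bounded and Lipschitz. Put
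\[ G_t(\Theta)=J_\Theta^{-1}g_tu_{F(\Theta)}. \]
The matrix $J_\Theta$ commutes with $g_s$ and conjugates $u_Y$ into $u_{DF_\Theta(Y)}$. So Taylor's formula gives
\begin{equation}\label{eq:taylor}
G_{t+s}(\Theta+e^{-t}Y)=\big(I+O(e^{s-t})\big)\,g_su_Y\,G_t(\Theta)\qquad(|Y|\leq1,\ 0\leq s\leq t).
\end{equation}

\emph{Positions.} Call a set $\eta$-\emph{dense} if it comes within $\eta$ of every point of the ball $|Y|\leq1/2$. Fix $\eta<1/8$ so small that no nonzero polynomial of degree at most $3$ has a $2\eta$-dense zero set.

A \emph{position} is a pair $(t,\Theta)$ such that $t$ is large, $\La_t(\Theta)\in\cX_0$, and the closed ball of radius $e^{-t}$ about $\Theta$ lies in $U$. Its \emph{successors} are the positions $(t+\tau,\Theta+e^{-t}Y)$ with $|Y|\leq1/2$. By Proposition \ref{p:return} positions exist, and we can fix $\tau$ with $e^{-\tau}\leq\eta$ so that the admissible $Y$ always form an $\eta$-dense set. The ball of a successor lies in the ball of its predecessor.

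Apply Lemma \ref{l:main} with $K=dC_0+1$ to
\[ \La=\La_t(\Theta),\qquad\La'=G_t(\Theta)\Z^d,\qquad R=e^{t/C}. \]
Call the position \emph{free} if statement $(i)$ holds.

\begin{lemma}\label{l:free}
From every position some finite chain of successors leads to a free position.
\end{lemma}

\begin{proof}
Suppose not. Then every descendant $(t,\Theta)$ satisfies $(ii)$. So it has a non-degenerate integer matrix $\gamma$ with
\begin{equation}\label{eq:gamma}
G_t(\Theta)\gamma=aE\,g_tu_\Theta,\qquad0<a\leq R^{C_0},\qquad|E-I|\leq R^{-K}.
\end{equation}
Let $(t_1,\Theta_1)$ be a successor, with data $\gamma_1$, $a_1$, $E_1$. Since $e^{-t}\leq R^{-K}$, relation \eqref{eq:taylor} gives
\[ G_{t_1}(\Theta_1)\gamma=aE'g_{t_1}u_{\Theta_1},\qquad E'=I+O(R^{-K}). \]
Conjugating the integer matrix $(\det\gamma)\gamma^{-1}\gamma_1$ by $g_{t_1}u_{\Theta_1}$, we obtain the endomorphism $(\det\gamma)(a_1/a)E'^{-1}E_1$ of the lattice $\La_{t_1}(\Theta_1)\in\cX_0$. As $|\det\gamma|\asymp a^d$, it differs from a scalar by $O(R^{dC_0-K})=O(1/R)$. Hence it is a scalar. Thus the matrices $\gamma$ of all descendants are proportional to each other.

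Applying \eqref{eq:gamma} to $V(\Theta)$, we get $\gamma V(\Theta)=V(F(\Theta)+O(e^{-t}))$. Let $\mathcal L$ be the set of limits of infinite chains of descendants. It follows that on $\mathcal L$ the map $F$ coincides with the fractional linear map $F_\gamma$ with matrix $\gamma$.

Fix one chain, with limit $\Theta_*$. For each of its positions the set $e^t(\mathcal L-\Theta)$ is $2\eta$-dense. Suppose that the Taylor expansion of $F-F_\gamma$ at $\Theta_*$ starts in degree $k\leq\max(r,2)$. Then a subsequence of the maps $Y\mapsto e^{kt}(F-F_\gamma)(\Theta+e^{-t}Y)$ converges uniformly on the unit ball to a nonzero polynomial map of degree $k$ with a $2\eta$-dense zero set. This contradicts the choice of $\eta$.

So $F$ and $F_\gamma$ have the same jet of order $\max(r,2)$ at $\Theta_*$, which is excluded in case (C). It is excluded in case (B) as well, because the $2$-jet of a fractional linear map determines its matrix up to a factor. Indeed, such a map which fixes $0$ and has identity differential there equals $\Theta(I+B\Theta)^{-1}=\Theta-\Theta B\Theta+\ldots$.
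\end{proof}

\emph{Construction of $\Theta$.} At stage $j$ we first pass to successors until $\cH_j$ is flat to within $\eta$, and then to a successor whose ball misses $\cH_j$. Next we go to a free position $(t,\Theta_0)$. Take $Y$ and $L\leq t$ from $(i)$, and put $\Theta_1=\Theta_0+e^{-t}Y$. By \eqref{eq:step} and \eqref{eq:taylor},
\begin{equation}\label{eq:hit}
\lambda(\La_s(\Theta_1))\geq\rho\quad(t\leq s\leq t+L),\qquad\lambda(\La_{t+L}(F(\Theta_1)))\ll e^{-(t+L)/(2C)}.
\end{equation}
Finally, Proposition \ref{p:return} for the set $\{\lambda\geq\rho\}$ gives a position $(t+L+\tau',\Theta_1+e^{-t-L}Y')$ with $|Y'|\leq1/4$ and a fixed $\tau'\geq1$. Stage $j+1$ starts from it.

The balls of all these positions are nested. Let $\Theta$ be their common point. It lies in no $\cH_j$. At each stage $|\Theta-\Theta_1|\leq e^{-t-L}$, so \eqref{eq:hit} holds for $\Theta$ up to constant factors. Every large time $s$ outside the intervals $[t,t+L]$ is within a bounded distance of the time of a position. Hence $\Theta$ is badly approximable, while $\beta(F(\Theta))\geq m/n+1/(2C)$. The constant $C$ depends only on $m$ and $n$. \qed

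\medskip

To obtain Corollary \ref{cor:numbers}, note that $\rho$, $C$, $\tau$, $\tau'$ do not depend on $F$. Each $f_j$ is locally of type (B) or (C) outside a discrete set, and passing to successors takes us away from that set. So we may devote infinitely many stages to each $f_j$, while avoiding the countably many points at which some $f_j$ takes an algebraic value.

\section{Proof of Theorem \ref{t:uniform}}\label{sec:uniform}

Now $mn>1$, so $m,m'\geq2$. Put $Z(x,y)=\{\Theta\in U\mid F(\Theta)x=y\}$.

\begin{lemma}\label{l:regular}
After shrinking $U$, there is a nonempty open cone $\cK\subset\R^{m'}\setminus\{0\}$ such that for all rational $x\in\cK$ and all $y\in\Q^{n'}$ the non-singular matrices are dense in $Z(x,y)$.
\end{lemma}

\begin{proof}
In case (A) this follows from Lemma \ref{l:A}.

In case (C) choose $\Theta$ and $x$ with $DF_\Theta(Y)x=0$ and $D^2F_\Theta(Y,Y)x\neq0$. The level hypersurface of $F(\cdot)x$ has nonzero second fundamental form at $\Theta$, and this persists for nearby $\Theta$ and $x$. So we may assume that each $Z(x,y)$ is a non-degenerate $C^2$ hypersurface in the sense of \cite{km}. Almost every point of such a hypersurface is non-singular, by \cite[Theorem 1.5]{kw} and \cite[Proposition 3.4]{km}.

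In case (B) let $h$ be the matrix of $F$. The rational points of $\mathbb P^{d-1}$ with rational preimage under $h$ contain no projective frame, so they lie in finitely many hyperplanes. Choose $U$ and $\cK$ so that the vectors $(x,F(\Theta)x)$ avoid these hyperplanes. Then $Z(x,y)$ is open in the affine space $\{\Theta\mid w\in V(\Theta)\}$, where the unit vector $w$, proportional to $h^{-1}(x,y)$, has irrational direction. Let $\cB$ be a ball in $Z(x,y)$. We check the hypothesis of Proposition \ref{p:km}.

For a subspace of dimension $k\geq2$ and generic $\Theta\in\cB$, the rank $j$ of $\pi_\Theta$ is at least $\min(k-1,n)$. As $m\geq n$, this gives $mj\geq n(k-j)$. By compactness, $\sup_\cB|g_tu_\Theta\omega|\gg|\omega|$ for all $t\geq0$ and all decomposable $\omega$ of degree $k$. For $k=1$ we have
\begin{equation}\label{eq:rank1}
\sup_{\Theta\in\cB}|g_tu_\Theta v|\gg\max\big(e^{-nt/d}|v|,\ e^{mt/d}|v\wedge w|\big).
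\end{equation}
There are primitive $v_1\in\Z^d$ of arbitrarily large length $P$ such that $|v_1\wedge w|\leq|v\wedge w|$ for all integer $v$ with $0<|v|<P$. For these $v$ we have $1\leq|v\wedge v_1|\leq2P|v\wedge w|$. So the right side of \eqref{eq:rank1} is at least $1/2$ for all nonzero $v\in\Z^d$ when $e^{nt/d}=P$.

At each of these times $\lambda(\La_t(\Theta))\geq\rho$ on half of $\cB$, with $\rho$ independent of $t$. Some point of $\cB$ satisfies this infinitely often, and it is non-singular.
\end{proof}

For $\Theta$ in such a set $Z(x,y)$ the matrix $F(\Theta)$ is singular. This proves the last statement of Theorem \ref{t:uniform}. For the rest we adapt Khintchine's construction of singular systems \cite{khintchine}; compare \cite{kmw}.

Suppose that we have an open ball $U_j\subset U$ and integer vectors $x_j\in\cK$, $y_j$ such that $Z_j=Z(x_j,y_j)$ meets $U_j$. Choose $\Theta_j\in Z_j\cap U_j$ with $F(\Theta_j)$ rational. Then choose an integer vector $x_{j+1}\in\cK$ with $|x_{j+1}|>|x_j|$ such that $y_{j+1}=F(\Theta_j)x_{j+1}$ is integral. Two spaces $T(\Theta_j,x)$ with non-proportional $x$ span $\cM$. So if $\Theta_j\in\cH_j$, we can make $Z_{j+1}$ transversal at $\Theta_j$ to the hypersurface containing $\cH_j$.

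In any case the points of $Z_{j+1}\setminus\cH_j$ accumulate at $\Theta_j$. By Lemma \ref{l:regular}, one of them lies in $U_j$ and satisfies
\[ |F(\Theta)x_j-y_j|<|x_{j+1}|^{-j},\qquad\lambda(\La_{t_j}(\Theta))>e^{-t_j/j} \]
for some $t_j\geq j$. Let $U_{j+1}$ be a ball about this point whose closure lies in $U_j\setminus\cH_j$ and on which both inequalities hold.

Let $\Theta$ be a common point of all the $U_j$. The first inequality gives $|F(\Theta)x_j-y_j|\leq t^{-j}$ for $|x_j|\leq t\leq|x_{j+1}|$, so $\alpha(F(\Theta))=\infty$. The second one gives $\alpha(\Theta)=m/n$. \qed

\section{Special case $n+m=2$}\label{sec:2D}

It remains to prove Lemma \ref{l:main} for $d=2$. The matrices
\[ \begin{pmatrix}10&9\\1&1\end{pmatrix},\qquad\begin{pmatrix}11&10\\1&1\end{pmatrix} \]
generate the group $\mathrm{SL}_2(\Z)$. Let $\gamma=\gamma_1\cdots\gamma_k$ be a uniformly random word in them. Equip $\mathrm{SL}_2(\R)/\mathrm{SL}_2(\Z)$ with the Haar probability measure and the quotient of a right invariant Riemannian metric. Let $W_H$ be the set of lattices whose $\mathrm{SL}_2(\Z)$-orbit has at most $H$ points. The following effective form of a theorem of Benoist and Quint is a special case of \cite[Theorem 1.3]{bh}.

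\begin{classic}\label{t:bh}
There is $A>0$ such that for every unimodular lattice $\Delta$, every $H\geq2$ and every bounded Lipschitz function $f$,
\[ \Big|\E f(\gamma^{-1}\Delta)-\int f\Big|\leq H^{-1}\big(\sup|f|+\operatorname{Lip}f\big), \]
provided that $k\geq A\log H+A\max\big(|\log\dist(\Delta,W_{H^A})|,\ \dist(\Delta,\Z^2)\big)$.
\end{classic}

\begin{proof}[Proof of Lemma \ref{l:main} for $d=2$]
Write $\La=h\Z^2$ with $|h-I|\leq1/100$, and put $\Delta=h^{-1}\La'$. As before, we may assume that $\lambda(\La')>1/R$, so that $\dist(\Delta,\Z^2)\ll\log R$.

Given a word $\gamma$, let $Y$ be the slope of $h\gamma e_1$. Then $|Y|\leq1/4$. Let $\gamma'$ be a prefix of $\gamma$, and put $s=2\log|\gamma'|$. Both columns of $\gamma'$ have length $\asymp e^{s/2}$, the angle between them is $\asymp e^{-s}$, and $\gamma e_1$ lies between them. So the matrix $g_su_Yh\gamma'$ is bounded. Consecutive values of $s$ differ by $O(1)$. Therefore, with $L=2\log|\gamma|\ll k$,
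\[ \lambda(g_su_Y\La)\gg1\quad(0\leq s\leq L),\qquad\lambda(g_Lu_Y\La')\asymp\lambda(\gamma^{-1}\Delta). \]

The function $f=\max(0,\min(1,-\log(R^2\lambda)))$ has Lipschitz constant $O(1)$ and integral $\gg R^{-4}$. Take $H=R^5$. If $\dist(\Delta,W_{H^A})\geq R^{-K-1}$, Theorem \ref{t:bh} gives a word of length $O_K(\log R)$ with $\lambda(\gamma^{-1}\Delta)\leq R^{-2}$. Then $(i)$ holds.

Otherwise $\Delta=E_1\Delta_1$, where $|E_1-I|\ll R^{-K-1}$ and $\Delta_1\in W_{H^A}$. The lattice $\Delta_1$ is fixed by $\left(\begin{smallmatrix}1&i\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)$ for some $1\leq i,j\leq H^A$. So each matrix unit, multiplied by $ij$, maps $\Delta_1$ into itself. Applying these maps to a shortest vector of $\Delta_1$, we get $a\Z^2\subset\Delta_1$ with $0<a\leq2R^{10A}$. Thus $(ii)$ holds with $E=hE_1h^{-1}$ and $C_0=10A+1$.
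\end{proof}

\section{Proof of Theorem \ref{t:smoothness}}\label{sec:smoothness}

Let first $m=n=1$. Consider functions $f(\theta)=\int_0^\theta g^{-2}$ on $[0,1]$, where $g$ is positive, continuous and piecewise linear, with rational nodes and rational values at the nodes. If $g$ is linear on $[a,b]$, then
\begin{equation}\label{eq:integral}
\int_a^bg^{-2}=\frac{b-a}{g(a)g(b)}.
\end{equation}
So between nodes $f$ is a M\"obius map with rational coefficients.

Suppose that $g'$ jumps by $s\neq0$ at a node $a$, and let $I$ be a short closed interval centred at $a$. Replace this jump by three jumps of size $s/3$ at $a-\delta$, $a$, $a+\delta$, where $\delta$ is small and rational. This leaves $g$ unchanged outside $[a-\delta,a+\delta]$. To restore the value of $\int_Ig^{-2}$, fix in advance three auxiliary rational nodes inside $I$ on one side of $a$, and alter the value of $g$ at the middle one. By \eqref{eq:integral} the reciprocal of the new value solves a linear equation, so it is rational. The alteration tends to zero with $\delta$. For small $\delta$, all the jumps in $I$ are now at most $|s|/2$ in size, $g'$ has changed by at most $|s|$, and $f$ is unchanged outside $I$.

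Start with a function $g$ having one corner. At stage $j$ apply this operation to every corner $a$. Take the intervals $I$ disjoint, inside those of the previous stage, and so short that $g$ stays bounded away from zero and $|I|\leq q^{-j}$, where $q>j$ is a common denominator of $a$ and of the current value $f(a)$. The derivatives $g'$ converge uniformly and their jumps tend to zero. So the limit $f$ is a $C^2$ diffeomorphism. It retains two different M\"obius pieces, hence it is not elementary.

Let $\mathcal E$ be the set of points covered by the intervals of every stage. Outside $\mathcal E$ the map $f$ is locally elementary. On $\mathcal E$ we have $\beta(\theta)=\beta(f(\theta))=\infty$. So $f$ satisfies $(ii)$ and $(iii)$.

Now let $n=1$, $m\geq2$; the case $m=1$ follows by transposition. Split in the same way the corners of an increasing piecewise linear function $f$ with rational data. No integral has to be restored here. The limit is a non-affine $C^1$ diffeomorphism which is locally rational affine outside a set $\mathcal E$ as above. Put
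\[ F(\theta_1,\ldots,\theta_m)=(f(\theta_1),\theta_2,\ldots,\theta_m). \]
This map is not elementary. It is locally elementary where $\theta_1\notin\mathcal E$, and $\beta(\Theta)=\beta(F(\Theta))=\infty$ where $\theta_1\in\mathcal E$. \qed

\begin{thebibliography}{99}

\bibitem{abrs} M.~Aka, E.~Breuillard, L.~Rosenzweig, N.~de~Saxc\'e, \emph{Diophantine approximation on matrices and Lie groups}, Geom. Funct. Anal. 28 (2018).

\bibitem{afm} S.~Artstein-Avidan, D.~Florentin, V.~Milman, \emph{Order isomorphisms on convex functions in windows}, Lecture Notes in Math. 2050 (2012); arXiv:1510.03632.

\bibitem{bh} T.~B\'enard, W.~He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, arXiv:2409.03300.

\bibitem{bny} V.~Beresnevich, E.~Nesharim, L.~Yang, \emph{Winning property of badly approximable points on curves}, Duke Math. J. 171 (2022).

\bibitem{cassels} J.~W.~S.~Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

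\bibitem{chow} W.-L.~Chow, \emph{On the geometry of algebraic homogeneous spaces}, Ann. of Math. 50 (1949).

\bibitem{dani} S.~G.~Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. 359 (1985).

\bibitem{dfsu} T.~Das, L.~Fishman, D.~Simmons, M.~Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, Adv. Math. 437 (2024).

\bibitem{dyson} F.~J.~Dyson, \emph{On simultaneous Diophantine approximations}, Proc. London Math. Soc. (2) 49 (1947).

\bibitem{emm} A.~Eskin, G.~Margulis, S.~Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998).

\bibitem{german} O.~N.~German, \emph{On Diophantine exponents and Khintchine's transference principle}, Moscow J. Comb. Number Theory 2 (2012).

\bibitem{khalil} O.~Khalil, \emph{Bounded and divergent trajectories and expanding curves on homogeneous spaces}, arXiv:1806.06832.

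\bibitem{khintchine} A.~Khintchine, \emph{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo 50 (1926).

\bibitem{km} D.~Kleinbock, G.~Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).

\bibitem{kmw} D.~Kleinbock, N.~Moshchevitin, B.~Weiss, \emph{Singular vectors on manifolds and fractals}, Israel J. Math. 245 (2021).

\bibitem{kw} D.~Kleinbock, B.~Weiss, \emph{Dirichlet's theorem on diophantine approximation and homogeneous flows}, J. Mod. Dyn. 2 (2008).

\bibitem{lms} J.~Lelis, C.~G.~Moreira, E.~Silva, \emph{On $C^k$-functions mapping $\Q$ into itself and Mahler's problem on Liouville numbers}, arXiv:2607.24427.

\bibitem{mahler} K.~Mahler, \emph{Some suggestions for further research}, Bull. Austral. Math. Soc. 29 (1984).

\bibitem{marnat} A.~Marnat, \emph{About Jarn\'{\i}k's-type relation in higher dimension}, Ann. Inst. Fourier 68 (2018).

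\bibitem{marques} D.~Marques, \emph{Mahler's problem on Liouville numbers II. Rational maps}, arXiv:2611.07177.

\bibitem{panti} G.~Panti, \emph{Denominator-preserving maps}, arXiv:1103.5473.

\bibitem{roy} D.~Roy, \emph{On Schmidt and Summerer parametric geometry of numbers}, Ann. of Math. 182 (2015).

\bibitem{schleischitz} J.~Schleischitz, \emph{Maillet's property and Mahler's conjecture on Liouville numbers fail for matrices}, arXiv:2403.14434.

\bibitem{schmidt} W.~M.~Schmidt, \emph{Badly approximable systems of linear forms}, J. Number Theory 1 (1969).

\bibitem{ss} W.~M.~Schmidt, L.~Summerer, \emph{The generalization of Jarn\'{\i}k's identity}, Acta Arith. 175 (2016).

\bibitem{westwick} R.~Westwick, \emph{Transformations on tensor spaces}, Pacific J. Math. 23 (1967).

\bibitem{yang} L.~Yang, \emph{Badly approximable points on manifolds and unipotent orbits in homogeneous spaces}, Geom. Funct. Anal. 29 (2019).

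\end{thebibliography}

\end{document}
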